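\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\D}{\mathcal D}
\newcommand{\Op}{\mathcal L}
\newcommand{\nv}{\nabla^{v}}
\newcommand{\nh}{\nabla^{h}}
\newcommand{\Dv}{\Delta^{v}}
\newcommand{\ddt}{\frac{d}{dt}}

\title{A short proof of hypocoercivity for kinetic Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baudoin and Tardif proved that kinetic (velocity spherical) Brownian motion
converges exponentially fast to equilibrium, in $H^1$ and in $L^2$, on a complete
manifold of finite volume with bounded curvature and a Poincar\'e inequality.
We give a short proof with explicit constants. The $H^1$ estimate follows from
one cross term built from the fibre average. The $L^2$ estimate then follows by
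time reversal. Neither $\Gamma_2$-calculus nor elliptic or hypoelliptic
regularity is used. With other weights, the same computation gives the sharp rate
in the diffusive limit, which was known for closed manifolds.
\end{abstract}

\section{Introduction}

Let $M$ be a complete connected Riemannian manifold of dimension $n\ge2$ and
finite volume. Give its unit tangent bundle $SM$ the Sasaki metric, with gradient
$\nabla$ and normalized volume $\mu$. We write $(\cdot,\cdot)$ and $\|\cdot\|$
for the inner product and norm of $L^2(\mu)$, and
$\|f\|_{H^1}^2=\|f\|^2+\|\nabla f\|^2$. Kinetic Brownian motion \cite{ABT} is the
diffusion on $SM$ generated by
\[
\Op=\frac{\sigma^2}{2}\Dv+\kappa X,\qquad \sigma,\kappa\neq0,
\]
where $\Dv$ is the Laplacian of the spheres $S_xM$ and $X$ generates the geodesic
flow. As in \cite{BT}, we assume throughout that the curvature of $M$ is bounded
and that, for some $\lambda>0$,
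\begin{equation}\label{P}
\lambda\|f-\mu(f)\|^2\le\|\nabla f\|^2\qquad\text{for all } f\in H^1(\mu).
\end{equation}
With $\sec$ denoting sectional curvature, put
\[
K=1+\sup|\sec|,\qquad \nu=\frac{(n-1)\sigma^2}{2|\kappa|}.
\]
The following is the main theorem of Baudoin and Tardif \cite[Theorem 1.1]{BT},
with explicit constants added.

\begin{theorem}\label{main}
Let
\[
A=(n-1)\Big(\frac{\nu^2}{4}+\frac{4nK^2}{\nu^2}\Big),\qquad
c=\frac{\nu\lambda}{24n(A+\lambda)}.
\]
For all $t\ge0$,
\begin{align*}
\|e^{t\Op}f-\mu(f)\|_{H^1}&\le\sqrt{3A}\,e^{-c|\kappa|t}\,\|f-\mu(f)\|_{H^1},
 &&f\in H^1(\mu),\\
\|e^{t\Op}f-\mu(f)\|&\le\sqrt3\,e^{-c|\kappa|t}\,\|f-\mu(f)\|,
 &&f\in L^2(\mu).
\end{align*}
\end{theorem}

\paragraph{Previous results.}
To my knowledge, the only proof of the whole statement is that of \cite{BT}. It
extends Villani's commutator method \cite{V}, the obstacle being that the
direction $X$ is recovered only from a double bracket. The $H^1$ estimate rests on
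four $\Gamma_2$ identities on the frame bundle, combined by means of four weights
and six auxiliary parameters. The $L^2$ estimate needs in addition a
regularization lemma in the style of H\'erau \cite{H}, with a time-dependent
functional of seven terms, third derivatives and thirteen auxiliary parameters.
Bouin and Frouvelle \cite{BF} recently reorganized the commutator method using
angular momentum operators, and obtained better regularization exponents, for flat
tori and $\mathbb R^n$.

Decay in $L^2$ alone can also be proved by the method of Dolbeault, Mouhot and
Schmeiser \cite{DMS}, which uses a resolvent on the base and an elliptic
regularity estimate. This was done, allowing a potential, by Grothaus and
Stilgenbauer \cite{GS} on $\mathbb R^n$ and by Grothaus and Mertin \cite{GM} on
manifolds. For closed $M$, Ren and Tao \cite{RT} proved the conjecture of
\cite{BT} that the optimal $L^2$ rate tends to the spectral gap of the base in the
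diffusive limit. They use a Grushin problem and uniform hypoelliptic estimates;
surfaces of constant curvature were studied earlier in \cite{KWW}. For the related
model with Gaussian velocities on a manifold, see \cite{V2,YWZ}.

\paragraph{What is new.}
The main contribution is the proof. Let $\Pi$ be the average over the fibres. We
show that
\[
E(u)=A\|u\|^2+\|\nabla u\|^2-\frac\nu2\,(u,X\Pi u)
\]
decays exponentially along solutions of mean zero. The spectral gap of the sphere
damps the \emph{whole} gradient of $u-\Pi u$, so only $\nabla\Pi u$ has to be
recovered. The cross term does this in all directions at once, because
$\|X\Pi u\|^2=\frac1n\|\nabla\Pi u\|^2$. Thus the double bracket never appears,
and curvature enters only once, through the Jacobi equation. The regularization
lemma is replaced by a symmetry argument. (We do not reprove that lemma, which is
not part of the theorem.)

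The rate in \cite{BT} tends to $0$ when $\kappa=\sigma\to\infty$, whereas the rate
in Theorem~\ref{main} does not. Changing the weights in $E$ gives more: the rate
of Ren and Tao, without compactness and with a prefactor tending to $1$. This is
Theorem~\ref{sharp}, which is not needed for Theorem~\ref{main}.

\paragraph{Borrowed ideas.}
The cross term is a compensating function in the sense of Kawashima \cite{Ka}; see
Duan \cite{Du} for such terms in hypocoercivity. It is also the corrector of
\cite{DMS} with its resolvent removed. The commutation of $\Dv$ with horizontal
derivatives goes back to \cite{BB}, and \cite{RT} combines it with $\Pi$ to
estimate resolvents. Lemma~\ref{transfer} is the argument of Krein \cite{Kr} and
Lax \cite{La} for symmetric operators on a space with two norms. A closely related
passage from $H^1$ to $L^2$ was used for randomized Hamiltonian Monte Carlo in
\cite{DPBD}. We prove what we need of these ideas, and quote only textbook facts
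about geodesic flows, spherical harmonics, Sobolev spaces and stochastic
differential equations.

\section{Setting}

\paragraph{Normalization.}
The flip $Jf(x,v)=f(x,-v)$ preserves $\mu(f)$, $\|f\|$ and $\|\nabla f\|$. It
commutes with $\Dv$ and anticommutes with $X$. Conjugating by $J$ if $\kappa<0$,
and rescaling time by $|\kappa|$, we may replace $\Op$ by
\[
L=X+\frac{\nu}{n-1}\Dv,\qquad P_t=e^{tL}.
\]
The operators $\Dv$, $\Pi$ and $J$ are symmetric in $L^2(\mu)$, and $X$ is
antisymmetric by Liouville's theorem.

\paragraph{Test functions.}
The diffusion is the projection of the solution of a stochastic differential
equation with smooth coefficients on the orthonormal frame bundle \cite{ABT}, and
its base point moves at unit speed. As $M$ is complete, paths started in a compact
set stay in a fixed compact set up to any given time. So for $f\in C_c^\infty(SM)$
the standard theory \cite[Chapter V]{IW} shows that $u=P_tf$ is smooth in
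$(t,x,v)$ and solves $\partial_tu=Lu$. It has compact support, locally uniformly
in $t$. Since $\int Lu\,d\mu=0$, the measure $\mu$ is invariant, and $P_t$ is a
contraction of $L^2(\mu)$.

We work in the space
\[
\D=\{f-\mu(f): f\in C_c^\infty(SM)\}.
\]
It is stable under $P_t$, $\Pi$ and $J$, and on it we may freely integrate by
parts and differentiate under the integral. Since $SM$ is complete, $\D$ is dense
in the subspaces of mean zero of $H^1(\mu)$ and $L^2(\mu)$. It therefore suffices
to prove our estimates for $f\in\D$.

\paragraph{The fibre average.}
As usual, we regard the horizontal and vertical parts $\nh u$, $\nv u$ of
$\nabla u(x,v)$ as vectors in $T_xM$. Then $Xu=\langle v,\nh u\rangle$, so
$|Xu|\le|\nabla u|$. We always write
\[
\rho=\Pi u,\qquad w=u-\rho .
\]

Let $\tau_s$ be parallel transport along a curve $\gamma$ with $\gamma(0)=x$. By
definition,
$\langle\nh u,\dot\gamma(0)\rangle=\frac{d}{ds}\big|_{0}u(\gamma(s),\tau_sv)$.
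Each $\tau_s$ is an isometry between fibres, so composition with it commutes with
$\Pi$ and $\Dv$. Differentiating in $s$ gives
\begin{equation}\label{comm}
\nh\Pi u=\Pi\nh u,\qquad \nh\Dv u=\Dv\nh u,
\end{equation}
where on the right $\Pi$ and $\Dv$ act componentwise on maps $S_xM\to T_xM$. In
particular $\nh\rho$ and $\nh w$ are orthogonal in $L^2(\mu)$. As $\nv\rho=0$,
\begin{equation}\label{pyth}
\|\nabla u\|^2=\|\nabla\rho\|^2+\|\nabla w\|^2 .
\end{equation}

The first nonzero eigenvalue of the sphere $S^{n-1}$ is $n-1$. Hence, fibre by
fibre,
\begin{equation}\label{gap}
-(\Dv u,u)=\|\nv u\|^2\ge(n-1)\|w\|^2,\qquad \|\Dv u\|^2\ge(n-1)\|\nv u\|^2 .
\end{equation}
Finally, $X\rho=\langle v,\nabla\rho(x)\rangle$ is linear in $v$, so
\begin{equation}\label{lin}
\Pi X\rho=0,\qquad \Dv X\rho=-(n-1)X\rho,\qquad
\|X\rho\|^2=\tfrac1n\|\nabla\rho\|^2 .
\end{equation}

\section{Proof of Theorem \ref{main}}

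\begin{lemma}\label{three}
Let $f\in\D$ and $u=P_tf$. Then
\begin{align}
\frac12\ddt\|u\|^2&=-\frac{\nu}{n-1}\|\nv u\|^2,\label{d0}\\
\frac12\ddt\|\nabla u\|^2&\le-\nu\|\nabla w\|^2+K\|\nv u\|\,\|\nabla u\|,\label{d1}\\
\ddt(u,X\rho)&=\|X\rho\|^2+(Xw,X\rho)-\nu(w,X\rho)-\|\Pi Xw\|^2.\label{d2}
\end{align}
\end{lemma}

\begin{proof}
Identity \eqref{d0} holds because $X$ is antisymmetric.

For \eqref{d1} we treat the two parts of $L$ separately. By \eqref{comm}, and by
\eqref{gap} applied to $u$ and, on each fibre, to the components of $\nh u$,
\[
-(\nabla\Dv u,\nabla u)=\|\Dv u\|^2-(\Dv\nh u,\nh u)
\ge(n-1)\big(\|\nv w\|^2+\|\nh w\|^2\big).
\]
This gives the first term of \eqref{d1}. Next, any vector field $X$, with flow
$\phi_s$, satisfies
\[
\langle\nabla Xu,\nabla u\rangle
=\frac12X|\nabla u|^2+\frac12\frac{d}{ds}\Big|_{0}|d\phi_s(\nabla u)|^2 .
\]
Here $X|\nabla u|^2$ has integral zero. For the geodesic flow,
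$|d\phi_s(\nabla u)|^2=|Y(s)|^2+|Y'(s)|^2$, where $Y$ is the Jacobi field with
$Y(0)=\nh u$ and $Y'(0)=\nv u$ \cite[Chapter 1]{P}. By the Jacobi equation the
last term of the display is therefore
\[
\langle\nh u-R(\nh u,v)v,\ \nv u\rangle\le K|\nh u|\,|\nv u| .
\]
This gives the second term of \eqref{d1}.

The derivative in \eqref{d2} equals $(Lu,X\rho)-(Xu,\Pi Lu)$. By \eqref{lin},
\[
(Lu,X\rho)=(X\rho+Xw,X\rho)-\nu(w,X\rho),\qquad \Pi Lu=\Pi Xu=\Pi Xw,
\]
and \eqref{d2} follows.
\end{proof}

\paragraph{Decay in $H^1$.}
Apply $ab\le a^2+\frac14b^2$ to the two middle terms of \eqref{d2}, and use
$\|Xw\|\le\|\nabla w\|$ and $\|w\|\le\|\nv u\|$. This gives
\begin{equation}\label{d3}
\ddt(u,X\rho)\ge\frac1{2n}\|\nabla\rho\|^2-2\|\nabla w\|^2-\nu^2\|\nv u\|^2 .
\end{equation}
Put
\[
N(u)^2=A\|u\|^2+\|\nabla u\|^2,\qquad E=N(u)^2-\frac\nu2(u,X\rho).
\]
Since $\|X\rho\|\le\|\nabla u\|$ and $\nu/2\le\sqrt A$, we have
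$\frac12N(u)^2\le E\le\frac32N(u)^2$. The constant $A$ was chosen so that
$\frac{2A\nu}{n-1}-\frac{\nu^3}2=\frac{8nK^2}{\nu}$. Hence \eqref{d0},
\eqref{d1}, \eqref{d3} and then \eqref{pyth} give
\begin{align*}
\frac{dE}{dt}
&\le-\frac{\nu}{4n}\|\nabla\rho\|^2-\nu\|\nabla w\|^2
   +2K\|\nv u\|\,\|\nabla u\|-\frac{8nK^2}{\nu}\|\nv u\|^2\\
&\le-\frac\nu{4n}\|\nabla u\|^2+\frac{\nu}{8n}\|\nabla u\|^2
 =-\frac{\nu}{8n}\|\nabla u\|^2 .
\end{align*}
By \eqref{P}, $E\le\frac32(1+A/\lambda)\|\nabla u\|^2$. Thus $dE/dt\le-2cE$, and
\begin{equation}\label{Ndecay}
N(P_tf)\le\sqrt3\,e^{-ct}N(f),\qquad f\in\D .
\end{equation}
As $A\ge2\sqrt n\,K\ge1$, we have $\|f\|_{H^1}\le N(f)\le\sqrt A\,\|f\|_{H^1}$.
This proves the $H^1$ estimate.

\paragraph{Decay in $L^2$.}
The $L^2$ estimate follows from \eqref{Ndecay} and the next lemma, which therefore
completes the proof of Theorem~\ref{main}.

\begin{lemma}\label{transfer}
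Let $N(f)^2=a\|f\|^2+b\|\nabla f\|^2$ with $a,b>0$, and fix $t,q\ge0$. If
$N(P_tf)\le qN(f)$ for all $f\in\D$, then $\|P_tf\|\le q\|f\|$ for all $f\in\D$.
\end{lemma}

\begin{proof}
The operator $JL$ is symmetric on $\D$, because $J$ commutes with the symmetric
part of $L$ and anticommutes with its antisymmetric part. So for $f,g\in\D$ the
function $s\mapsto(JP_sf,P_{t-s}g)$ has derivative zero. Its values at $s=0$ and
$s=t$ show that $S=JP_t$ is symmetric on $\D$. Moreover $N(Sf)\le qN(f)$, since
$J$ preserves $N$.

Let $\|f\|=1$. Then $\|S^kf\|^2=(f,S^{2k}f)\le\|S^{2k}f\|$ for every $k$. By
induction, for $m=2^j$,
\[
\|P_tf\|^m=\|Sf\|^m\le\|S^mf\|\le a^{-1/2}N(S^mf)\le a^{-1/2}q^mN(f).
\]
Take $m$-th roots and let $j\to\infty$.
\end{proof}

\section{The sharp rate in the diffusive limit}

Let $\lambda_1$ be the spectral gap of $M$, that is, the best constant in
\eqref{P} for functions of $x$ alone. Clearly $\lambda_1\ge\lambda$. Conversely,
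\eqref{pyth} and \eqref{gap} give \eqref{P} with $\lambda=\min(\lambda_1,n-1)$.
So hypothesis \eqref{P} says exactly that $\lambda_1>0$.

\begin{theorem}\label{sharp}
Suppose that $\delta:=(K+4)\sqrt{n/\nu}<1$, and let
$\theta=(1-\delta)/(1+\delta)$. Then for all $f\in L^2(\mu)$ and $t\ge0$,
\[
\|e^{t\Op}f-\mu(f)\|\le\theta^{-1/2}
\exp\Big(-\frac{\theta\lambda_1|\kappa|\,t}{n(\nu+2\lambda_1)}\Big)\|f-\mu(f)\| .
\]
\end{theorem}

When $\kappa=\sigma\to\infty$, the prefactor tends to $1$ and the rate tends to
$2\lambda_1/(n(n-1))$. In the normalization of \cite{RT}, where
$\kappa=n\nu\to\infty$, the rate tends to $\lambda_1$. This recovers
\cite[Theorem 2]{RT}, where $M$ is closed and the prefactor is an unspecified
function of $\kappa$. The limiting rate cannot be improved for closed $M$, since
$-\Op$ then has an eigenvalue tending to $\lambda_1$ \cite[Theorem 1]{RT}.

\begin{proof}
Note that $\nu>1$. Let $u=P_tf$ with $f\in\D$, and now put
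\[
N(u)^2=\|u\|^2+\frac1\nu\|\nabla u\|^2,\qquad
E=N(u)^2-\frac4\nu(u,X\rho),\qquad
G=\|X\rho\|^2+\nu\|\nabla w\|^2 .
\]
Then $|E-N(u)^2|\le2\nu^{-1/2}N(u)^2\le\delta N(u)^2$. By \eqref{pyth},
\eqref{gap} and \eqref{lin},
\begin{equation}\label{G}
\|\nabla u\|^2\le nG,\qquad
\|w\|^2\le\|\nv u\|^2\le\|\nabla w\|^2\le\frac G\nu,\qquad
\|\rho\|^2\le\frac{nG}{\lambda_1}.
\end{equation}
Both $|(Xw,X\rho)|$ and $\|\Pi Xw\|^2$ are at most $\|\nabla w\|\,\|\nabla u\|$.
So Lemma~\ref{three} and \eqref{gap} give
\begin{align*}
\frac\nu2\frac{dE}{dt}
&\le-\nu^2\|w\|^2+2\nu(w,X\rho)-2\|X\rho\|^2-\nu\|\nabla w\|^2
   +(K+4)\|\nabla w\|\,\|\nabla u\|\\
&=-\|\nu w-X\rho\|^2-G+(K+4)\|\nabla w\|\,\|\nabla u\|
 \ \le\ -(1-\delta)G,
\end{align*}
where the last step uses \eqref{G}. By \eqref{G} again,
\[
\frac{E}{1+\delta}\le\|\rho\|^2+\|w\|^2+\frac1\nu\|\nabla u\|^2
\le n\Big(\frac1{\lambda_1}+\frac2\nu\Big)G .
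\]
Hence $dE/dt\le-2rE$ with $r=\theta\lambda_1/(n(\nu+2\lambda_1))$, and so
$N(P_tf)\le\theta^{-1/2}e^{-rt}N(f)$. Lemma~\ref{transfer} concludes the proof.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABT} J. Angst, I. Bailleul, C. Tardif, Kinetic Brownian motion on
Riemannian manifolds, \emph{Electron. J. Probab.} 20 (2015); arXiv:1501.03679.

\bibitem{BT} F. Baudoin, C. Tardif, Hypocoercive estimates on foliations and
velocity spherical Brownian motion, \emph{Kinet. Relat. Models} 11 (2018);
arXiv:1604.06813.

\bibitem{BB} L. B\'erard-Bergery, J.-P. Bourguignon, Laplacians and Riemannian
submersions with totally geodesic fibres, \emph{Illinois J. Math.} 26 (1982).

\bibitem{BF} \'E. Bouin, A. Frouvelle, Quantitative stability of constant
equilibria in a non-linear alignment model of self-propelled particles,
arXiv:2604.05927.

\bibitem{DPBD} G. Deligiannidis, D. Paulin, A. Bouchard-C\^ot\'e, A. Doucet,
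Randomized Hamiltonian Monte Carlo as scaling limit of the bouncy particle sampler
and dimension-free convergence rates, \emph{Ann. Appl. Probab.} 31 (2021);
arXiv:1808.04299.

\bibitem{DMS} J. Dolbeault, C. Mouhot, C. Schmeiser, Hypocoercivity for linear
kinetic equations conserving mass, \emph{Trans. Amer. Math. Soc.} 367 (2015);
arXiv:1005.1495.

\bibitem{Du} R. Duan, Hypocoercivity of linear degenerately dissipative kinetic
equations, \emph{Nonlinearity} 24 (2011); arXiv:0912.1733.

\bibitem{GM} M. Grothaus, M. C. Mertin, Hypocoercivity of Langevin-type dynamics
on abstract smooth manifolds, arXiv:2006.11567.

\bibitem{GS} M. Grothaus, P. Stilgenbauer, Hypocoercivity for Kolmogorov backward
evolution equations and applications, \emph{J. Funct. Anal.} 267 (2014);
arXiv:1207.5447.

\bibitem{H} F. H\'erau, Short and long time behavior of the Fokker--Planck
equation in a confining potential and applications, \emph{J. Funct. Anal.} 244
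(2007).

\bibitem{IW} N. Ikeda, S. Watanabe, \emph{Stochastic Differential Equations and
Diffusion Processes}, 2nd ed., North-Holland, 1989.

\bibitem{Ka} S. Kawashima, The Boltzmann equation and thirteen moments,
\emph{Japan J. Appl. Math.} 7 (1990).

\bibitem{KWW} M. Kolb, T. Weich, L. L. Wolf, Spectral asymptotics for kinetic
Brownian motion on surfaces of constant curvature, arXiv:2011.06434.

\bibitem{Kr} M. G. Krein, Compact linear operators on functional spaces with two
norms (1947), English translation in \emph{Integral Equations Operator Theory} 30
(1998).

\bibitem{La} P. D. Lax, Symmetrizable linear transformations, \emph{Comm. Pure
Appl. Math.} 7 (1954).

\bibitem{P} G. P. Paternain, \emph{Geodesic Flows}, Birkh\"auser, 1999.

\bibitem{RT} Q. Ren, Z. Tao, Spectral asymptotics for kinetic Brownian motion on
Riemannian manifolds, arXiv:2212.05394.

\bibitem{V} C. Villani, Hypocoercivity, \emph{Mem. Amer. Math. Soc.} 202 (2009).

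\bibitem{V2} C. Villani, On the kinetic Fokker--Planck equation in curved
geometry, arXiv:2608.14904.

\bibitem{YWZ} X. Ye, Y. Wang, Z. Zhang, Asymptotic variance and quantitative
central limit theorem for underdamped Langevin dynamics on Riemannian manifolds,
arXiv:2611.40263.

\end{thebibliography}

\end{document}
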